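\documentclass[aps,prl,10pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\he}{\hat e}
\newcommand{\hp}{\hat e_\perp}

\begin{document}

\title{Fine-grained EPR-steering inequalities with few measurement settings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct fine-grained steering inequalities with $n$ measurement settings that detect two-qubit Werner states for all $p>\frac12+n^{-13/9+o(1)}$. The best rate that follows from published work is $n^{-5/4}$. It comes from uniform approximations of the Bloch sphere and cannot be improved by that route. The same inequalities approach the steering boundary of Bell-diagonal states at the new rate. We also give an inequality with only two settings on each side, applied to two copies, that detects Werner states for $p>0.688$. This is below $1/\sqrt2$, the limit for any two settings on a single copy.
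\end{abstract}

\maketitle

Correlations between two quantum systems can be non-classical in three increasingly strong senses: entanglement, EPR-steering and Bell non-locality~\cite{EPR,WJD}. Steering is the one that can be certified when only Bob's measuring device is trusted. To certify it, one shows that the statistics have no local hidden state (LHS) model. The usual benchmark is the Werner state~\cite{Werner}
\begin{equation}
\rho_p=p\,|\Phi^+\rangle\langle\Phi^+|+(1-p)\frac I4,\qquad |\Phi^\pm\rangle=\frac{|00\rangle\pm|11\rangle}{\sqrt2},
\end{equation}
which is steerable exactly when $p>\frac12$~\cite{WJD,POVM}. The test that reaches this value uses every direction of the Bloch sphere, whereas an experiment has a finite list of settings.

Many steering inequalities rest on an uncertainty relation for Bob's measurements. Reid used variances~\cite{Reid}, and Walborn et al.\ used entropies~\cite{Walborn}. Linear inequalities detect $\rho_p$ for $p>1/\sqrt2$ with two settings, $p>1/\sqrt3$ with three and $p>0.5236$ with ten~\cite{Saunders}. Short lists of settings have been optimized numerically~\cite{Numerics}.

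Pramanik, Kaplan and Majumdar~\cite{PKM} started from the fine-grained uncertainty relations (FUR) of Oppenheim and Wehner~\cite{OW}, and proposed a test with two settings on each side for all $p>\frac12$. Their bound, however, is an average over a continuum of directions hidden from the source. A fixed list of two settings cannot reach it, since no pair of measurements, projective or not, steers $\rho_p$ for $p\le1/\sqrt2$~\cite{DFK}. The question is therefore how fast the threshold can approach $\frac12$ as the list grows.

The best answer we know in the literature comes from the approximation of a ball by sums of segments, or zonotopes. Building on Refs.~\cite{BL,Matousek}, Siegel~\cite{Siegel} proved that there are unit vectors $u_1,\dots,u_n$ and probabilities $q_1,\dots,q_n$ with
\begin{equation}
\max_{x\in S^2}\Big|\sum_i q_i|u_i\cdot x|-\frac12\Big|\le Cn^{-5/4}.
\label{twosided}
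\end{equation}
As recalled below, this detects $\rho_p$ for $p>\frac12+Cn^{-5/4}$. Bourgain, Lindenstrauss and Milman showed that the exponent in Inequality~\ref{twosided} is optimal~\cite{BLM}. Zonotopes have also been used to bound the number of hidden states in LHS models~\cite{ZZC} and to study noisy qubit measurements~\cite{CZ}.

In this work we raise the exponent for steering from $5/4$ to $13/9$. This is possible because a steering test needs only the upper half of Inequality~\ref{twosided}. We first express the test as a game and bound it by a FUR. We then construct the settings, and apply them to Werner and Bell-diagonal states. Finally, we return to two settings and pass $1/\sqrt2$ by measuring two copies together.

The FUR that we need is a game on one qubit. Bob receives question $i$ with probability $q_i$, measures $u_i\cdot\vec\sigma$, and wins if he obtains a prescribed outcome $b_i=\pm1$. On a state with Bloch vector $x$ he wins with probability $\frac12(1+\sum_iq_ib_i\,u_i\cdot x)$. For every string $(b_i)$ this is at most $\frac12(1+\beta)$, where
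\begin{equation}
\beta=\max_{x\in S^2}\sum_iq_i|u_i\cdot x|\ \ge\ \frac12 .
\end{equation}

In the steering game, Bob announces $i$ and Alice replies with a guess $a=\pm1$ of his outcome $b$. In an LHS model,
\begin{equation}
P(a,b|i)=\sum_\lambda P(\lambda)P(a|i,\lambda)P_Q(b|i,\lambda),
\end{equation}
where $P_Q$ comes from a qubit state labeled by $\lambda$. For each $\lambda$, Alice does best by answering with a fixed string. The FUR then gives the steering inequality
\begin{equation}
\sum_iq_i\sum_aP(a|i)\,P(b=a|a,i)\le\frac{1+\beta}2 .
\label{steer}
\end{equation}
Unlike Ref.~\cite{PKM}, we keep the factors $P(a|i)$. Conditioning on a single outcome would let Alice select different hidden states for different questions. For instance, an equal mixture of $|0\rangle|0\rangle$ and $|1\rangle|+\rangle$ lets her herald both $|0\rangle$ and $|+\rangle$ without error.

We consider two scenarios, according to the number of copies measured in each round.

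\textit{Single-copy scenario :} Let $\beta_n$ be the smallest $\beta$ attainable with $n$ directions. Our main result is that for every $\alpha<13/9$ there is a constant $C_\alpha$ such that, for all $n$,
\begin{equation}
\beta_n\le\frac12+C_\alpha\,n^{-\alpha}.
\label{main}
\end{equation}

The idea is the following. If the $u_i$ form a lattice in a planar chart, then $\sum_iq_i|u_i\cdot x|$ is very close to $\frac12$ unless $x$ lies near one of a few great circles. Lowering the sum along a great circle requires removing weight near its pole, where little weight is available. We therefore distort the lattice patch by patch. This cuts each great circle into short tilted pieces with different poles, as in the Venetian blind construction of geometric measure theory~\cite{Falconer}. We also borrow the Fourier analysis of randomly shifted lattices~\cite{Kendall} and the use of independent randomness in different cells~\cite{BL}.

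Fix $\gamma\in(0,1]$, take $t>0$ sufficiently small, and set
\begin{equation}
\delta=t^{18+\gamma},\qquad \ell=t^4 .
\end{equation}
These will be the lattice spacing and the patch size. Constants implied by $\lesssim$, $\approx$ and $O(\cdot)$ depend only on $\gamma$. Let $\omega$ be the uniform probability measure on $S^2$. The cosine transform of a measure $\nu$ is $\cC\nu(x)=\int|u\cdot x|\,d\nu(u)$, and for a function $\phi$ we write $\cC\phi=\cC(\phi\omega)$. Since $\cC\omega=\frac12$ on $S^2$, we have $\int\cC\nu\,d\omega=\frac12\nu(S^2)$.

We will construct an even positive measure $\mu$ with $O(\delta^{-2})$ atoms, and a real function $\phi$, with three properties.

(i) For some constant $K$, every cap of radius $K\delta$ contains an atom of $\mu$ of mass $\gtrsim\delta^2$. We call such atoms heavy.

(ii) $|\cC\mu-\frac12|\le\cC\phi$ on $S^2$.

(iii) $\int\cC\phi\,d\omega\lesssim t^{52}$, \ $\|\phi\|_1\lesssim t^{16}$, \ and $\|\phi\|_\infty\lesssim t^{\gamma/2}$.

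We first deduce Inequality~\ref{main} from these properties.

\textit{Choice of weights :} Take the atoms of $\mu$ as the directions $u_i$. By the minimax theorem, the smallest $\beta$ over all weights $q_i$ equals $\max_\nu\min_i\cC\nu(u_i)$, where $\nu$ ranges over probability measures on $S^2$. Fix $\nu$, put $h=\cC\nu-\frac12$, and suppose that $\varepsilon=\min_ih(u_i)$ is positive. We must bound $\varepsilon$.

Let $J=\int h\,d\mu$. By (ii) and (iii), $\mu(S^2)\ge\frac12$, so $\varepsilon\le2J$. Exchanging integrals and using (ii),
\begin{equation}
J=\int\Big(\cC\mu-\frac12\Big)\,d(\nu-\omega)\le\int\cC\phi\,d(\nu+\omega)=2\int\cC\phi\,d\omega+\int\phi\,h\,d\omega .
\label{dual}
\end{equation}

To control the last term, we show that for every $u\in S^2$,
\begin{equation}
|h(u)|\lesssim\delta^2+\delta^{-2}\int_{B(u)}h\,d\mu ,
\label{harnack}
\end{equation}
where $B(u)$ is the cap of radius $20K\delta$ around $u$. The function $H(y)=\cC\nu(u+y)-\frac12$ is convex on the plane $u^\perp$. For $|y|\lesssim\delta$ it differs by $O(\delta^2)$ from the value of $h$ at $(u+y)/|u+y|$. Put $D=2K\delta$. By (i), there are heavy atoms whose central projections $y_0,\dots,y_4$ to this plane lie within $D$ of the origin and of the four points $(\pm4D,\pm4D)$, respectively. The convex hull of $y_1,\dots,y_4$ contains $0$ and $2y_0$. With $M=\max_{1\le i\le4}H(y_i)$, convexity gives
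\[
2H(y_0)-M\le2H(y_0)-H(2y_0)\le H(0)\le M .
\]
Since $h\ge0$ at every atom, $H(y_0)\ge-O(\delta^2)$. Since the atoms are heavy, $M$ is at most a constant times the right-hand side of Inequality~\ref{harnack}. This proves that inequality.

Integrating it against $|\phi|$, Inequality~\ref{dual} becomes
\[
J\lesssim t^{52}+\delta^2\|\phi\|_1+\|\phi\|_\infty J\lesssim t^{52}+t^{\gamma/2}J .
\]
Hence $\varepsilon\lesssim t^{52}$. The number of settings is $O(t^{-36-2\gamma})$, so $\beta_n-\frac12\lesssim n^{-26/(18+\gamma)}$. Taking $\gamma$ small gives Inequality~\ref{main}. It remains to construct $\mu$ and $\phi$.

\textit{Bump functions :} For a positive definite matrix $Q$, we have the classical identity
\begin{equation}
\sqrt{x^TQx}=2(\det Q)^{-1/2}\int\frac{|u\cdot x|}{(u^TQ^{-1}u)^2}\,d\omega(u).
\label{ellipsoid}
\end{equation}
It follows from $|Q^{1/2}x|=2\int|Q^{1/2}u'\cdot x|\,d\omega(u')$ by substituting $u=Q^{1/2}u'/|Q^{1/2}u'|$.

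Let $X_1,X_2,X_3$ be linear coordinates of $x$, given by a matrix with bounded entries and determinant $\pm1$. Define dual coordinates by $u\cdot x=\sum_kU_kX_k$. For widths $0<r\le L\le1$, define the bump
\begin{equation}
\psi(x)=X_1^4\Big(X_1^2+\frac{X_2^2}{L^2}+\frac{X_3^2}{r^2}\Big)^{-3/2}\ge0 .
\end{equation}
On $S^2$, we have $\psi\gtrsim1$ wherever $|X_1|\approx1$, $|X_2|\lesssim L$ and $|X_3|\lesssim r$. Central projection to the plane $X_1=1$ gives $\int\psi\,d\omega\lesssim Lr$.

Apply Equation~\ref{ellipsoid} to the form $\theta X_1^2+X_2^2/L^2+X_3^2/r^2$ and differentiate twice at $\theta=1$. The left-hand side becomes $-\psi/4$. On the right, the density $2\theta^{-1/2}Lr\,(U_1^2/\theta+L^2U_2^2+r^2U_3^2)^{-2}$ is multiplied by a bounded factor. The integral of that density is twice the mean of the square root of the form, which is $O(1/r)$. Using also $|U|\approx1$, we obtain $\psi=\cC\phi_\psi$ with
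\begin{equation}
|\phi_\psi(u)|\lesssim\frac L{r^3}\Big(1+\frac{U_1^2+L^2U_2^2}{r^2}\Big)^{-2},\qquad \|\phi_\psi\|_1\lesssim\frac1r .
\label{bump}
\end{equation}

\textit{Choice of directions :} Fix a smooth even partition of unity $\zeta_1+\zeta_2+\zeta_3=1$ on $S^2$, with $\zeta_k\ge0$ supported where the $k$th coordinate has modulus at least $\frac12$. We treat $\zeta_3$. The other two charts are treated in the same way, and the three resulting measures are added.

Write $u=\pm(y,1)/|(y,1)|$ and $x=(g,g_0)\in S^2$, with $y,g\in\mathbb R^2$. Then
\[
\cC\zeta_3(x)=\int|g\cdot y+g_0|\,\Omega(y)\,dy,\qquad \Omega(y)=\frac{\zeta_3(u)}{2\pi(1+|y|^2)^2},
\]
and $\Omega$ is smooth and supported in $|y|\le2$. Fix a smooth $\chi\ge0$, supported in the unit disc, whose integer translates sum to one. The patch centers are the points $y_j=\ell j$, with $j\in\mathbb Z^2$ and $|y_j|\le3$. In patch $j$ we use the projective coordinate $z$ defined by
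\begin{equation}
y=y_j+\frac z{1+m\cdot z},\qquad m=t^8\,\frac{(1,\sqrt2)}{\sqrt3}.
\end{equation}
The Jacobian is $(1+m\cdot z)^{-3}$. Put
\[
c_j=g\cdot y_j+g_0,\qquad g_j=g+c_jm,\qquad \Omega_j(z)=\frac{\Omega(y)\,\chi((y-y_j)/\ell)}{(1+m\cdot z)^4}.
\]
Then $\cC\zeta_3(x)=\sum_j\int F_j\,dz$, where $F_j(z)=|c_j+g_j\cdot z|\,\Omega_j(z)$. The function $\Omega_j$ is supported in $|z|\le2\ell$, and its derivatives of order $N$ are $O(\ell^{-N})$.

Choose independent uniform shifts $\tau_j\in[0,1]^2$. For each $z\in\delta(\mathbb Z^2+\tau_j)$, let $V=\big((1+m\cdot z)y_j+z,\ 1+m\cdot z\big)$, and place mass $\frac12\delta^2\Omega_j(z)|V|$ at each of the points $\pm V/|V|$. This defines $\mu$, which has $O(\delta^{-2})$ atoms and total mass $O(1)$. Every direction lies in a patch where $\Omega_j\gtrsim1$, and $\delta\ll\ell$, so (i) holds for all shifts.

Since $V\cdot x=c_j+g_j\cdot z$, the contribution of this chart to $\cC\mu-\frac12$ is $\sum_jE_j(x)$, where
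\begin{equation}
E_j(x)=\delta^2\!\!\sum_{z\in\delta(\mathbb Z^2+\tau_j)}\!\!F_j(z)-\int F_j\,dz=\sum_{k\in\mathbb Z^2\setminus0}e^{2\pi ik\cdot\tau_j}\widehat F_j(k/\delta).
\label{poisson}
\end{equation}
The second equality is Poisson summation, and the bounds below show that the series converges absolutely. For fixed $x$, the $E_j$ are independent and have mean zero. Let $B_j(x)$ be the maximum of $|E_j(x)|$ over $\tau_j$.

\textit{Error of one patch :} Say that $x$ crosses patch $j$ if $|c_j|\le2\ell|g_j|$. If it does not, then $F_j$ is smooth and $B_j\lesssim(\delta/\ell)^5\le t^{70}$. If it does, then $|c_j|\le3\ell|g|$, and so $|g|\approx|g_j|\approx1$. In particular, $x$ crosses only $O(1/\ell)$ patches.

For a crossed patch, let the subscript $\parallel$ denote the component along the line $c_j+g_j\cdot z=0$. For every $N\ge0$, the distribution $\Delta\partial_\parallel^NF_j$ is a measure of total variation $O(\ell^{1-N})$. Therefore
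\begin{equation}
|\widehat F_j(k/\delta)|\lesssim\delta^2\ell\,|k|^{-2}\big(1+t^{-14-\gamma}|k_\parallel|\big)^{-N}.
\end{equation}
We sum this over $k\ne0$, leaving out the common factor $\delta^2\ell=t^{40+2\gamma}$.

The terms with $|k_\parallel|>t^{14}$ contribute at most $t^{\gamma N}\sum_k|k|^{-2}\min(1,|k_\parallel|^{-2})$, which is $O(t^{14})$ once $\gamma N\ge14$. The strip $|k_\parallel|\le t^{14}$ has $O(1)$ lattice points per unit length, so its points with $|k|\ge\frac12t^{-14}$ also contribute $O(t^{14})$. Any two remaining points have a determinant of modulus less than one. They are thus all multiples of one primitive vector $k_0$ in the strip, and contribute $O(|k_0|^{-2})$. This is again $O(t^{14})$ unless $|k_0|\le t^{-7}$.

Let $e$ range over the primitive vectors of $\mathbb Z^2$ with $|e|\le t^{-7}$, taken up to sign. Call patch $j$ resonant with $e$ if it is crossed and $|g_j\cdot e|\le t^{14}|g_j|$. Let $N_e(x)$ be the number of such patches. Taking $e$ to be $k_0$ rotated by a right angle, and using the triangle inequality for the Euclidean norm, we get
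\begin{equation}
\Big(\sum_jB_j(x)^2\Big)^{1/2}\lesssim t^{2\gamma}\Big(t^{52}+t^{40}\sum_e\frac{\sqrt{N_e(x)}}{|e|^2}\Big).
\label{square}
\end{equation}

\textit{Covering the resonances :} Sort the vectors $e$ into $O(\log(1/t))$ classes $R\le|e|<2R$, with $R=1,2,4,\dots$ and $R\le t^{-7}$. Two directions in one class differ in angle by at least $1/(4R^2)$. An arc of length $\vartheta$ therefore contains $O(1+R^2\vartheta)$ of them.

Let $\he=e/|e|$, let $\hp$ be a unit normal to it, and put $m_e=m\cdot\he$. If patch $j$ is resonant with $e$, then
\begin{equation}
|g\cdot\he+c_jm_e|\lesssim\frac{t^{14}}R,\qquad |g\cdot\he|\lesssim t^{14}+\ell|m_e|\lesssim t^{12},\qquad |g\cdot\hp|\approx1 .
\label{res}
\end{equation}
We call $e$ flat if $|m_e|<t^9$, and tilted otherwise.

Suppose that $e$ is flat. Since $|e_1^2-2e_2^2|\ge1$, we have $|m_e|\ge t^8/(3|e|^2)$, which forces $R^2t\gtrsim1$. The flat directions lie in an arc of length $O(t)$, so class $R$ contains $O(R^2t)$ of them. Let $\psi_e$ be the bump with $X=(g\cdot\hp,\ g_0,\ g\cdot\he)$, $L=1$ and $r=t^{13}$. By Inequalities~\ref{res} and $N_e\lesssim1/\ell$,
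\begin{equation}
\sqrt{N_e}\lesssim t^{-2}\psi_e .
\label{flat}
\end{equation}

Suppose now that $e$ is tilted, and put $R_*=\min(R,1/\ell)$. The centers $y_j$ lie on lines $y\cdot\hp=s$, with $s\in(\ell/|e|)\mathbb Z$ and $|s|\le3$. Only $O(R_*/\ell)$ of these lines contain a center, and each contains $O(1/(\ell R_*))$ centers. For each such line, let $\psi_{e,s}$ be the bump with
\begin{equation}
X_1=g\cdot\hp,\qquad X_2=g_0+sX_1,\qquad X_3=g\cdot\he+m_eX_2,\qquad L=\ell,\qquad r=t^{14}R_*^{-1/2}\ge t^{16}.
\label{coords}
\end{equation}
If a resonant patch has its center on this line, then $c_j-X_2=(y_j\cdot\he)(g\cdot\he)=O(t^{12})$. Hence $|X_2|\lesssim\ell$, and $|X_3|\lesssim t^{14}/R+t^{20}\lesssim r$, so that $\psi_{e,s}(x)\gtrsim1$. It follows that
\begin{equation}
\sqrt{N_e}\lesssim t^{-2}R_*^{-1/2}\sum_s\psi_{e,s}.
\label{tilted}
\end{equation}

By Inequalities~\ref{square}, \ref{flat} and~\ref{tilted}, we have $(\sum_jB_j^2)^{1/2}\lesssim t^{2\gamma}G$ on $S^2$, where
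\begin{equation}
G=t^{52}+\sum_{e\ \mathrm{flat}}\frac{t^{38}}{R^2}\,\psi_e+\sum_{e\ \mathrm{tilted}}\ \sum_s\frac{t^{38}}{R^2R_*^{1/2}}\,\psi_{e,s}.
\end{equation}
Write $G=\cC\phi_G$, where $\phi_G$ is obtained by replacing each bump $\psi$ by $\phi_\psi$, and the constant by $2t^{52}$.

\textit{Size of the correction :} We claim that
\begin{equation}
\int G\,d\omega\lesssim t^{52}\log\frac1t,\qquad \|\phi_G\|_1\lesssim t^{16}\log\frac1t,\qquad \|\phi_G\|_\infty\lesssim\log\frac1t .
\label{size}
\end{equation}
It suffices to prove these bounds, without the logarithms, for one class $R$.

Each bump has integral $O(Lr)$. The flat and tilted terms therefore contribute to $\int G\,d\omega$ at most constant multiples of
\[
R^2t\cdot\frac{t^{38}}{R^2}\cdot t^{13}=t^{52}\qquad\text{and}\qquad R^2\,\frac{R_*}\ell\cdot\frac{t^{38}}{R^2R_*^{1/2}}\cdot\ell\,t^{14}R_*^{-1/2}=t^{52}.
\]
Every bump has $Lr^2\ge t^{36}$, so $\|\phi_\psi\|_1\lesssim1/r\le t^{-36}Lr$. The same count then gives the second bound.

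For the third bound we use Inequality~\ref{bump}. The flat terms contribute at most a constant times $R^2t\cdot t^{38}R^{-2}\cdot t^{-39}=1$. For a tilted term, the coefficient times $L/r^3$ equals $R_*/R^2$. We therefore need
\begin{equation}
\sum_{e\ \mathrm{tilted}}\ \sum_s\Big(1+\frac{U_1^2+\ell^2U_2^2}{r^2}\Big)^{-2}\lesssim\frac{R^2}{R_*}
\label{overlap}
\end{equation}
at each $u=(v,v_0)\in S^2$. From Equation~\ref{coords},
\[
U_1=v\cdot\hp-sv_0,\qquad U_2=v_0-m_e\,v\cdot\he .
\]
There are $O(R^2R_*/\ell)$ pairs $(e,s)$. A pair with $|U_1|\ge t^{13}/4$ or $|U_2|\ge t^9/4$ contributes $O(r^4t^{-52})=O(t^4R_*^{-2})$. All such pairs together contribute $O(R^2/R_*)$.

Any other pair has $|v_0|\lesssim t^8$ and $|v\cdot\hp|\lesssim t^8$. This leaves $O(1+R^2t^8)$ vectors $e$, and gives $|v\cdot\he|\ge\frac12$. Because $e$ is tilted, the bound on $U_2$ now forces $|v_0|\ge t^9/4$. For fixed $e$, the values of $U_1$ are thus spaced by at least $t^{13}/(8R)$, and the sum over $s$ is $O(1+Rr\,t^{-13})$. These pairs contribute
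\[
O\big((1+R^2t^8)(1+tRR_*^{-1/2})\big).
\]
For $R\le t^{-4}$ this is $O(R)$. For $t^{-4}<R\le t^{-7}$ it is $O(R^2t^8(1+t^3R))=O(R^2t^4)$. In both cases it is $O(R^2/R_*)$, which proves Inequalities~\ref{overlap} and~\ref{size}.

\textit{Choice of shifts :} For fixed $x$, Hoeffding's inequality~\cite{Hoeffding} gives
\[
\Pr\Big[\,\Big|\sum_jE_j(x)\Big|>t^{-\gamma/2}\Big(\sum_jB_j(x)^2\Big)^{1/2}\Big]\le2\exp(-t^{-\gamma}/2).
\]
Take a $t^{60}$-net of $S^2$ with $O(t^{-120})$ points. By a union bound, some choice of shifts satisfies $|\sum_jE_j|\lesssim t^{3\gamma/2}G$ on the whole net. The functions $\sum_jE_j$ and $G$ are cosine transforms of measures of total variation $O(1)$, so they are $O(1)$-Lipschitz. Since $G\ge t^{52}$, the estimate extends to all of $S^2$.

Let $\phi$ be $t^\gamma$ times the sum of the functions $\phi_G$ of the three charts. For small $t$, property (ii) holds, and (iii) follows from Inequalities~\ref{size}. This completes the proof of Inequality~\ref{main}.

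\textit{Werner state :} When Bob measures $u_i\cdot\vec\sigma$, let Alice measure its transpose. The left-hand side of Inequality~\ref{steer} is then $\frac12(1+p)$. With the settings above, the inequality is violated whenever
\begin{equation}
p>\frac12+C_\alpha n^{-\alpha},
\end{equation}
for any fixed $\alpha<13/9$. Equivalently, $\epsilon^{-9/13-o(1)}$ projective settings on each side suffice to detect $\rho_{1/2+\epsilon}$. Inequality~\ref{twosided} gives $O(\epsilon^{-4/5})$.

\textit{Bell-diagonal state :} Let $\rho=\frac14(I+\sum_kT_k\,\sigma_k\otimes\sigma_k)$, with $T=\mathrm{diag}(T_1,T_2,T_3)$ invertible, and put $\bar T=\int|Tu|\,d\omega$. This state is steerable exactly when $\bar T>\frac12$~\cite{Tstates}. If Alice measures along $Tu_i$, Inequality~\ref{steer} is violated when $\sum_iq_i|Tu_i|>\beta$.

By Equation~\ref{ellipsoid} and $\|T\|\le1$, we have $|Tu|=\cC\phi_T(u)$, with $0\le\phi_T\le2/|\det T|$ and $\int\phi_T\,d\omega=2\bar T$. The function $\beta-\sum_iq_i|u_i\cdot x|$ is non-negative and has mean $\beta-\frac12$. Integrating it against $\phi_T$ gives
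\[
\sum_iq_i|Tu_i|\ge2\beta\bar T-\frac{2\beta-1}{|\det T|}.
\]
Since $\beta\ge\frac12$, the same inequality, with the same settings for Bob, detects every such state with
\begin{equation}
\bar T>\frac12+\frac{2C_\alpha}{|\det T|}\,n^{-\alpha}.
\end{equation}

\textit{Two-copy scenario :} Collective measurements can reveal steering that is absent from one copy~\cite{Super}, and Chitambar and Zhang recently showed this for two copies of $\rho_{1/2}$~\cite{CZ}. We show that they also help when only two settings are allowed. The test uses the parity check of entanglement purification~\cite{BBPSSW}, and treats a failed check on Alice's side as a loss, in the manner of Ref.~\cite{Bennet}.

Each party holds two qubits. In setting $z$, both measure in the computational basis and record $+1$ for $|00\rangle$, $-1$ for $|11\rangle$, and $0$ otherwise. In setting $x$, both measure in the Bell basis and record $\pm1$ for $|\Phi^\pm\rangle$, and $0$ otherwise. Bob keeps the rounds in which $b\ne0$. In those rounds, let $\langle ab\rangle_i$ be the correlation and $D_i$ the probability that $a\ne0$, for $i=z,x$. Every LHS model satisfies
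\begin{equation}
15\langle ab\rangle_z+8\langle ab\rangle_x-9D_z-2D_x\le6 .
\label{twocopy}
\end{equation}

To prove this, note that the event $b\ne0$ corresponds to the same projector, $|00\rangle\langle00|+|11\rangle\langle11|$, in both settings. Conditioning on it therefore yields an LHS model on one qubit, on which Bob measures $\sigma_z$ or $\sigma_x$. By linearity, we may take Alice's answers to be deterministic. If both answers are non-zero, the left-hand side is at most $\sqrt{15^2+8^2}-11=6$. If only one is non-zero, it is at most $15-9=6$ or $8-2=6$. If both are zero, it vanishes.

Now let the parties share $\rho_p\otimes\rho_p$. In setting $z$, each of Alice's bits agrees with Bob's independently with probability $\frac12(1+p)$. In setting $x$, she finds his Bell state with probability $\frac14(1+3p^2)$, and each other Bell state with probability $\frac14(1-p^2)$. Hence
\[
\langle ab\rangle_z=p,\qquad\langle ab\rangle_x=p^2,\qquad D_z=D_x=\frac{1+p^2}2 .
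\]
Inequality~\ref{twocopy} is violated when $5p^2+30p-23>0$, that is, for
\begin{equation}
p>\sqrt{68/5}-3=0.6878\ldots
\end{equation}
No number of copies can bring two settings below $p=\frac23$. Indeed, $\rho_{2/3}$ and all its tensor powers have a symmetric extension to two copies of Alice's system, and measuring one setting on each gives an LHS model~\cite{HKRS}.

In summary, fine-grained inequalities with $n$ settings approach the steering threshold of Werner states at the rate $n^{-13/9+o(1)}$, and do the same for Bell-diagonal states with an invertible correlation matrix. This is polynomially faster than any uniform approximation as in Inequality~\ref{twosided}. The result is asymptotic. We have not estimated its constants, and we do not prove that $13/9$ is the optimal exponent. With two settings, one extra copy lowers the threshold from $0.707$ to $0.688$. The best threshold for two settings and arbitrarily many copies lies between $\frac23$ and $0.688$, and its exact value remains open.

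\end{document}
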